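\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\sExt}{\mathcal Ext}
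\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Smoothing stable maps in an arbitrary target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective variety of dimension at least three in characteristic zero. Up to attaching one smooth curve away from the ghost components, we determine which stable maps are limits of smooth curves in $X$, and which are limits of the same family. Finitely many stable maps become fibres of one irreducible family of smooth embedded curves, after the same curve is attached to each, if and only if they are eventually smoothable and their cycles are algebraically equivalent. The base can be taken to be a rational curve if and only if the cycles are rationally equivalent. This strengthens a theorem of Koll\'ar and Tian and extends it to rational equivalence.
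\end{abstract}

\maketitle

\section{Introduction}

This article proves a local-to-global theorem for smoothing stable maps. The problem of describing the closure of the space of smooth curves in the moduli space of stable maps has a local part, caused by ghost components, and a global part, caused by the geometry of the target. Rezaee and Swaminathan \cite{RS1,RS2} isolate the local part by allowing the target to be enlarged. We keep the target fixed and solve the global part up to attaching one curve, with no positivity assumption. Throughout, $X$ is a smooth projective variety over an algebraically closed field $k$ of characteristic $0$. The first two definitions follow \cite{RS2}.

\begin{Definition}[Ghost, effective sub-curve]
Let $f:C\to X$ be a stable map. The irreducible components of $C$ contracted by $f$ form the \emph{ghost sub-curve}, whose connected components are the \emph{ghost components}. The other irreducible components are called \emph{effective}, and they form the \emph{effective sub-curve}.
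\end{Definition}

\begin{Definition}[Smoothability]
A stable map to $X$ is \emph{smoothable} if it is a limit of stable maps to $X$ with smooth domains. It is \emph{eventually smoothable} if its composition with some closed embedding $X\hookrightarrow\bP^N$ is smoothable.
\end{Definition}

\begin{Remark}\label{rem:noghost}
A stable map without ghosts is eventually smoothable. Indeed, once $X$ is embedded so that $H^1(C,f^*\cO(1))=0$, the map to $\bP^N$ extends over any formal smoothing of $C$. Such a map need not be smoothable in $X$; see \S\ref{subsec:examples}.
\end{Remark}

\begin{Definition}[Attaching a curve]
Let $f:C\to X$ be a non-constant stable map and let $R\subset X$ be a smooth connected projective curve. Choose a non-empty finite set of smooth points of $C$ which lie on effective components and have distinct images, all in $R$. Gluing these points to their images gives a stable map $C\cup R\to X$. Any stable map obtained in this way is denoted by $f\cup R$.
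\end{Definition}

Thus $f$ and $f\cup R$ have the same ghost components and agree near them. Our main result is the following.

\begin{Theorem}[Simultaneous smoothing]\label{thm:main}
Assume $\dim X\ge3$, and let $f_i:C_i\to X$, $1\le i\le m$, be non-constant stable maps. The following are equivalent.
\begin{enumerate}[\normalfont(a)]
\item Every $f_i$ is eventually smoothable, and the cycles $f_{i*}[C_i]$ are algebraically equivalent (resp.\ rationally equivalent) to one another.
\item There are a smooth connected curve $R\subset X$, a smooth connected curve $T$ (resp.\ an open subset $T\subset\bP^1$), points $t_1,\ldots,t_m\in T$, and a family of stable maps to $X$ over $T$, whose fibre over $t_i$ is of the form $f_i\cup R$ and whose other fibres are embeddings of smooth connected curves.
\end{enumerate}
If the $f_i$ are embeddings and no two images share a component, then the maps $f_i\cup R$ in \textup{(b)} can be chosen to be embeddings.
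\end{Theorem}

The curve $R$ is the same for all $i$. The attaching points depend on $i$, and the genera of the $C_i$ need not agree. The case $m=1$ shows that the closure of the space of smooth curves in any fixed target already contains every eventually smoothable configuration of ghosts.

\begin{Corollary}[Local-to-global principle]\label{cor:local-global}
Assume $\dim X\ge 3$. A non-constant stable map $f$ is eventually smoothable if and only if some $f\cup R$ is smoothable in $X$. Hence a necessary condition for smoothability in $X$ which depends only on the map near its ghost sub-curve holds for every eventually smoothable map.
\end{Corollary}

For $m=2$, the theorem expresses the two basic equivalence relations on $1$-cycles through the Hilbert scheme of smooth curves.

\begin{Corollary}[Components of the Hilbert scheme]\label{cor:hilb}
Assume $\dim X\ge3$, and let $C_1\ne C_2$ be smooth connected curves in $X$.
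\begin{enumerate}[\normalfont(i)]
\item They are algebraically equivalent if and only if there is a third smooth connected curve $R$ such that $C_1\cup R$ and $C_2\cup R$ are nodal and lie on one irreducible component of the Hilbert scheme, whose general point is a smooth connected curve.
\item They are rationally equivalent if and only if $R$ can be chosen so that, in addition, an irreducible rational curve in this component passes through both points.
\end{enumerate}
\end{Corollary}
\begin{proof}
Smoothness and connectedness of the fibre together form an open condition. So a component containing the family of Theorem~\ref{thm:main} has the required properties. For the converses, cancel $[R]$ from the two cycles.
\end{proof}

If $R$ is allowed to meet the ghosts, then no local condition remains.

\begin{Corollary}[Arbitrary maps]\label{cor:KT}
Let $X$ have any dimension. Let $f_i:C_i\to X$, $1\le i\le m$, be non-constant morphisms from connected nodal curves, with algebraically (resp.\ rationally) equivalent cycles. Then there are a morphism $R\to X$ from a smooth connected curve, and a family of maps from connected nodal curves over a smooth connected (resp.\ rational) curve, such that the general fibre is smooth and, for each $i$, some fibre is obtained by gluing $f_i$ to $R\to X$.
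\end{Corollary}
\begin{proof}
For each contracted component $\gamma$ of the normalization of $C_i$, pick a point $p_\gamma\in\gamma$ and a point $q_\gamma$ on a non-contracted component with the same image in $X$. Let $M_i$ be a line bundle on $C_i$ which pulls back to $\cO(\sum_\gamma(p_\gamma-q_\gamma))$. For a sufficiently ample $A$ on $X$ and $a\gg0$, the bundles $(M_i\otimes f_i^*A)^a$ define embeddings $h_i:C_i\to\bP^N$ with a common $N\ge3$. We have $f_{i*}c_1(h_i^*\cO(1))=a\,c_1(A)\cdot f_{i*}[C_i]$. By the projective bundle formula, the embeddings $(f_i,h_i)$ have equivalent cycles in $X\times\bP^N$. Apply Remark~\ref{rem:noghost} and Theorem~\ref{thm:main} to them, and project to $X$.
\end{proof}

\begin{Remark}
We give no bound on the degree or genus of $R$, and we do not claim that the $f_i\cup R$ are smooth points of the moduli space. The theorem takes eventual smoothability as an input and gives no new local test for it.
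\end{Remark}

\subsection*{Outline of proof}
Families of curves are hard to add and cancel, whereas for families of sheaves one can take direct sums. We therefore pass from curves to sheaves and back.

An eventual smoothing of $f_i$, pulled back along a finite projection $X\to\bP^{\dim X}$, places $C_i$ in a fibre of a pencil of curves mapping to $X$. We compare these pencils in a group generated by curves with line bundles. The outcome is a family of smooth threefolds mapping to $X$, with the same fibre $W$ over every $t_i$. It carries a family of one-dimensional sheaves whose fibre over $t_i$ is $F_i\oplus K$, where $F_i$ is a line bundle on $C_i$ and $K$ does not depend on $i$. For rational equivalence, a zero-cycle must be removed at this stage; theta characteristics and Roitman's theorem accomplish this.

Next we exchange $K$ for a vector bundle $E$ on $W$. This gives a family of sheaves whose fibre over $t_i$ is $\ker(E\to F_i)$ and whose other fibres are locally free. The required curves are the degeneracy loci of general sections. We only twist by a line bundle which is trivial near the ghosts, and this keeps $R$ away from them.

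\subsection*{Relations to previous work}
Smoothing stable maps: The local problem is understood in genus one \cite{Vakil,Zinger} and genus two \cite{BC}. In higher genus, \cite{RS1} gives a sufficient condition and \cite{RS2} a necessary one. When $X$ is rationally connected, global obstructions are removed by attaching many free rational curves until $H^1$ vanishes \cite{KMM,GHS}. For a general target this is impossible; see \S\ref{subsec:count}.

Algebraic cycles: The closest earlier result is \cite[Theorem~1]{KT}, which is the model for our statement. Koll\'ar and Tian show, in any characteristic, that maps with algebraically equivalent cycles become deformation equivalent after a common nodal curve is glued on. Their base is a connected curve, possibly reducible, and their fibres are nodal. They reach a single irreducible component when $X$ is separably rationally connected in codimension one; in that case they also obtain smooth points, with arithmetic consequences which we do not extend. Theorem~\ref{thm:main} gives, for every $X$, an irreducible base, a smooth general fibre and a smooth common curve. It also leaves the ghosts untouched and covers rational equivalence. Hu and Wu \cite{HW} lift classes in Lawson homology to families of nodal curves in their study of rationally connected varieties.

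Methods: Smoothing cycles by residual intersections and degeneracy loci goes back to Hironaka \cite{Hironaka} and Kleiman \cite{Kleiman}. The passage between curves and vector bundles on a threefold is the Serre construction, familiar from \cite{Hartshorne} and from liaison theory \cite{Rao}. The projection in Lemma~\ref{lem:surface} is the one from Chow's moving lemma. The group in \S\ref{subsec:group} is in the spirit of double point cobordism \cite{LP}, and covers of a curve are also compared on a ruled surface in \cite{KT}.

\subsection*{Structure of the paper}
Section~\ref{sec:examples} explains why vanishing theorems for obstruction spaces cannot give Theorem~\ref{thm:main}, and illustrates the statement. Section~\ref{sec:proof} contains the proof.

\subsection*{Conventions}
Varieties are irreducible. A \emph{nodal curve} is projective and reduced, and may be smooth or disconnected. Families of curves are flat and projective. The restriction of a sheaf $\cF$ to the fibre over $t$ is $\cF_t$. The \emph{degeneracy scheme} of a map $s:\cO^\rho\to E$, with $E$ locally free of rank $\rho+1$, is defined by the maximal minors. On a smooth variety, if this scheme $R$ has codimension $2$, then there is an exact sequence
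\begin{equation}\label{eqn:HB}
0\to\cO^\rho\xrightarrow{s}E\to I_R\otimes\det E\to0.
\end{equation}

\section{Global obstructions to smoothing}\label{sec:examples}

\subsection{Dimension counting}\label{subsec:count}
The expected dimension of the space of stable maps of genus $g$ and class $\beta\ne0$ is
\[
-K_X\cdot\beta+(\dim X-3)(1-g).
\]
Suppose that $K_X$ is ample and $\dim X\ge3$. This number is then negative for every $g\ge1$, so the obstruction space of a map of positive genus stays nonzero whatever is attached to it. For such $X$, the families of positive genus supplied by Theorem~\ref{thm:main} lie in components of excess dimension.

\subsection{Concrete examples}\label{subsec:examples}

\subsubsection{Products of curves}
Let $X=B_1\times B_2\times B_3$, where $B_j$ is a curve of genus $g_j\ge2$. Let $C$ be the union of the copies of $B_1$ and $B_2$ through a point. Its inclusion is eventually smoothable by Remark~\ref{rem:noghost}. It is not smoothable, since a smooth curve of genus $g_1+g_2$ has no map of degree one to $B_1$. So $R$ cannot be omitted when $m=1$.

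Now consider the $2^{2g_1}-1$ connected \'etale double covers of a fixed copy of $B_1$. These stable maps have smooth domains, the same genus and the same cycle. They lie in distinct connected components of the moduli space, because the kernel of $f^*$ on $H^1(X,\bZ/2)$ is locally constant in families. After one curve is attached, Theorem~\ref{thm:main} puts all of them in a single family over a rational curve.

\subsubsection{Maps with ghosts}
Stable maps with model ghosts are eventually smoothable \cite[Theorem~B]{RS1}. By Corollary~\ref{cor:local-global}, they become smoothable in their own target, of any dimension at least three, after one curve is attached. A map excluded by the residue obstruction of \cite{RS2} never does.

\subsubsection{Homologous curves}
Take $k=\mathbb C$. If $X$ is the Jacobian of a very general curve $B$ of genus three, then $B$ and $-B$ are homologous but not algebraically equivalent \cite{Ceresa}. No choice of $R$ brings them into one component.

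If $X$ is a rationally connected threefold, the Abel--Jacobi map is injective on homologically trivial $1$-cycles modulo rational equivalence \cite{BS,Murre}. By Corollary~\ref{cor:hilb}, two homologous smooth connected curves have the same Abel--Jacobi image exactly when they are joined by a rational curve in the Hilbert scheme after a common smooth curve is added. Whether the Abel--Jacobi map of a given component has rationally connected fibres is studied in \cite{HRS,Voisin}.

\section{Proof of the main result}\label{sec:proof}

Fix one of the two equivalence relations and denote it by $\sim$. A \emph{base} is a smooth connected affine curve, which we require to be an open subset of $\bA^1$ when $\sim$ is rational equivalence. To \emph{shrink} a base is to remove finitely many unmarked points.

\subsection{Removing the attached curve}

In the situation of Theorem~\ref{thm:main}(b), the cycles $f_{i*}[C_i]+[R]$ are fibres of one family, so they are equivalent. The next lemma completes the proof that (b) implies (a). It is an instance of the locality of eventual smoothability \cite[Theorem~A]{RS1}, and we include a direct argument.

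\begin{Lemma}
If $f\cup R$ is smoothable, then $f:C\to X$ is eventually smoothable.
\end{Lemma}
\begin{proof}
Take a smoothing $S$ over $k[[t]]$, and let $S\to\bar S$ be the Stein factorization of $S\to X_{k[[t]]}$. It contracts the ghost components and is an isomorphism elsewhere, and $\bar S$ is flat over $k[[t]]$. Let $\bar C$ be the scheme-theoretic closure of the complement of $R$ in the special fibre of $\bar S$. Then $f$ factors through a finite map $\bar f:\bar C\to X$.

Let $U\subset C$ be the complement of the attaching points. Let $U'\subset C$ be a smooth affine neighbourhood of these points which avoids the ghosts. The formal completion of $S$ induces a deformation of $U$, and this is trivial over the smooth affine curve $U\cap U'$. Glue it to the trivial deformation of $U'$, and perform the same gluing for $\bar S$. We obtain a morphism $\mathfrak C\to\bar{\mathfrak C}$ between flat formal deformations of $C$ and $\bar C$.

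Embed $X$ in $\bP^N$ so that $H^1(\bar C,\bar f^*\cO(1))=0$. The line bundle $\bar f^*\cO(1)$ and its sections extend to $\bar{\mathfrak C}$. The resulting map $\mathfrak C\to\bP^N$ algebraizes by Grothendieck's existence theorem. Each node of $C$ has the same smoothing parameter as in $S$, so the generic fibre is smooth.
\end{proof}

From now on we assume (a) and prove (b).

\subsection{A surface from an eventual smoothing}

\begin{Lemma}\label{lem:surface}
Let $f:C\to X$ be non-constant and eventually smoothable. There are a birational morphism $\pi:Y\to\bar Y$ of normal projective surfaces, a morphism $\bar Y\to X$, and a Cartier divisor $\bar C\subset\bar Y$, with the following properties. The divisor $\pi^*\bar C$, with its map to $X$, is isomorphic to $(C,f)$. The morphism $\pi$ contracts the ghost components and is an isomorphism elsewhere.
\end{Lemma}
\begin{proof}
Choose $X\subset\bP^N$ and a smoothing $S\to\bP^N$ of $f$ over a smooth curve $\Delta$, with $C=\{t=0\}$. The surface $S$ is normal, and smooth away from the nodes of $C$. Take a general linear projection $\bP^N\dashrightarrow\bP^n$, where $n=\dim X$. It is finite on $X$. Its restriction to $X$ is \'etale at $f(x)$ for all $x\in C\setminus B$, where $B$ is a finite set of smooth points on effective components. After shrinking $\Delta$, the projection is defined on the image of $S$.

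Put $S'=S\times_{\bP^n}X$, and embed $C$ in $S'$ using $f$. The map $S'\to S$ is \'etale along the connected set $C\setminus B$. Near this set, $S'$ is therefore normal and $C$ is cut out by $t$. Compactify the irreducible component of $S'$ containing $C$, so that its maps to $X$ and to the projective model $\bar\Delta$ of $\Delta$ extend. Normalize, and resolve all singularities other than those at the nodes of $C$. Call the result $Y$. Nothing has changed near $C\setminus B$. Since $C$ is smooth along $B$, the closure of $C\setminus B$ in $Y$ is isomorphic to $C$, and it is a Cartier divisor.

A curve which meets $C\setminus B$ and is contracted by $Y\to X\times\bar\Delta$ lies in $\{t=0\}$, so it belongs to the ghost sub-curve $G$. Hence the Stein factorization $Y\to Y_0$ of this map is birational, and its exceptional locus is $G\sqcup G'$ with $G'$ in the smooth locus of $Y$. Factor it as $Y\to\bar Y\to Y_0$ by contracting only $G$. By negative definiteness, some divisor supported on $G'$ is ample over $Y_0$, so $\bar Y$ is projective. Define $\bar C$ by $t=0$ near the image of $G$, and by $C$ elsewhere.
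\end{proof}

We also need a way to split a sheaf along a reducible fibre.

\begin{Lemma}\label{lem:split}
Let $S\to T$ be a family of nodal curves over an open neighbourhood of $0\in\bA^1$. Suppose that $S_0=A\cup B$ for sub-curves without common components, and that $S$ is smooth along $A\cap B$. After the base change $t=u^2$, the ideal sheaf $I_B$ of $B$ in the total space is flat over the base, with fibre $\cO_A(-A\cap B)\oplus\cO_B$ over $0$.
\end{Lemma}
\begin{proof}
As a subsheaf of the structure sheaf, $I_B$ has no torsion over the base, so it is flat. The inclusions $uI_B\subset(u)\subset I_B$ give
\[
0\to\cO_B\to I_B/uI_B\to\cO_A(-A\cap B)\to0.
\]
At a point of $A\cap B$ there are formal coordinates with $xy=u^2$ and $I_B=(y,u)$. The class of $y$ is killed by $x$, so the sequence splits locally. Splittings are unique, since there is no nonzero map from a sheaf on $A$ to $\cO_B$. Hence they glue.
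\end{proof}

\subsection{A group of decorated curves}\label{subsec:group}

\begin{Definition}[Decorated curve]
A \emph{decorated curve} $(D,g,M,L)$ consists of a smooth projective curve $D$, possibly disconnected, a morphism $g:D\to X$, and line bundles $M,L$ on $D$, such that $M$ has positive degree on each component contracted by $g$.

A \emph{decorated family} consists of a family of nodal curves $S\to T$ over a base, a morphism $g:S\to X$, a line bundle $\cM$ of positive degree on each contracted component of each fibre, and a $T$-flat coherent sheaf $\cL$ with torsion-free fibres. A point $a\in T$ is \emph{split} if $\cL_a\cong\nu_*L$, where $\nu:\tilde S_a\to S_a$ is the normalization and $L$ is a line bundle. We then write $[S_a]$ for the decorated curve $(\tilde S_a,g\nu,\nu^*\cM,L)$.
\end{Definition}

The bundle $M$ will serve to embed curves, and $L$ will provide the sheaves mentioned in the outline. Let $\Omega^{\mathrm{free}}$ be the free abelian group on isomorphism classes of connected decorated curves; a disconnected one stands for the sum of its components. Let $\Omega$ be the quotient by the elements $[S_b]-[S_a]$, for all decorated families and all pairs of split points. Since fibres of a family of cycles are equivalent, there are homomorphisms
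\begin{align*}
\cyc&:\Omega\to Z_1(X)/{\sim},&[D,g,M,L]&\mapsto g_*[D],\\
\mu&:\Omega\to Z_0(X)/{\sim},&[D,g,M,L]&\mapsto g_*c_1(M).
\end{align*}

\begin{Lemma}\label{lem:points}
There are homomorphisms $\epsilon:Z_0(X)/{\sim}\to\Omega$ and $\ell:Z_0(X)/{\sim}\to\Omega/\im\epsilon$ such that
\begin{align*}
[D,g,M,L(z)]&=[D,g,M,L]+\epsilon(g_*z),\\
[D,g,M(z),L]&\equiv[D,g,M,L]+\ell(g_*z)\pmod{\im\epsilon}
\end{align*}
for every divisor $z$ on $D$ for which the terms are defined. Here $\ell(x)$ is the class of the constant map $\bP^1\to\{x\}$ with $M=\cO(1)$.
\end{Lemma}
\begin{proof}
Take two decorated curves $D,D'$ and points $p\in D$, $p'\in D'$ with the same image in $X$. Glue the curves, and the bundles $M,M'$, at these points. On the constant family over $\bA^1$, let $\cL$ be the kernel of the surjection
\[
L\oplus L'\to\cO_{\bA^1},\qquad(v,v')\mapsto t\,v(p)+(1-t)\,v'(p'),
\]
defined by trivializing the fibres at $p$ and $p'$. Its fibres over $1$ and $0$ are $L(-p)\oplus L'$ and $L\oplus L'(-p')$. Thus $[D,g,M,L]-[D,g,M,L(-p)]$ depends only on $g(p)$. Call it $\epsilon(g(p))$. The first formula follows.

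Next blow up $D\times\bA^1$ at $(p,0)$, and let $\cM$ be the pullback of $M$ twisted by minus the exceptional curve. By Lemma~\ref{lem:split}, the second formula holds for $z=-p$. Iterating gives it for effective $z$. For $z=z^+-z^-$, compare both sides with $M(z^+)$.

The two formulas, applied to principal divisors on normalizations of curves in $X$, show that $\epsilon$ and $\ell$ respect rational equivalence. For algebraic equivalence, join two points of $X$ by a base $T\to X$. The family of constant maps $\bP^1\times T\to X$ shows that $\epsilon$ and $\ell$ each take the same value on the two points.
\end{proof}

\begin{Proposition}\label{prop:group}
If $x\in\Omega$ satisfies $\cyc(x)=0$ and $\mu(x)=0$, then $x\in\im\epsilon$.
\end{Proposition}
\begin{proof}
Let $\bar\Omega$ be the quotient of $\Omega/\im\epsilon$ by $\im\ell$. By Lemma~\ref{lem:points}, the class of a decorated curve in $\bar\Omega$ depends only on the map $D\to X$. Denote it by $\{D\}$. A contracted $\bP^1$ has class zero.

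Let $h:Y\to X$ be any morphism from a smooth projective surface. We claim that there is a homomorphism $\lambda_Y:\Pic Y\to\bar\Omega$ with
\begin{equation}\label{eqn:lambda}
\lambda_Y(A)=\{\tilde A\}
\end{equation}
for every irreducible curve $A\subset Y$ with normalization $\tilde A$. For families of curves on $Y$, we take $\cM$ to be an ample bundle from $Y$. Two smooth members of a very ample linear system lie in a pencil, so they have the same class. This defines $\lambda_Y$ on very ample bundles. Let $A$ be a smooth curve, and let $B$ be a general very ample curve such that $A+B$ is very ample. Lemma~\ref{lem:split}, applied to a general pencil through $A+B$, gives $\lambda_Y(A+B)=\{A\}+\{B\}$. Hence $\lambda_Y$ extends to a homomorphism, and \eqref{eqn:lambda} holds for smooth $A$. For singular $A$, blow up points until its strict transform is smooth, obtaining $\beta:Y'\to Y$. We have $\lambda_{Y'}\circ\beta^*=\lambda_Y$, because general very ample curves avoid the centres. The exceptional curves have class zero, and the claim follows.

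Let $D\to D'$ be a map of degree $d\ge1$ between smooth connected curves over $X$. A primitive element of the field extension maps $D$ birationally onto a curve in $D'\times\bP^1$. This curve is linearly equivalent to $d(D'\times\{0\})$ plus a combination of the contracted curves $\{p\}\times\bP^1$. So $\{D\}=d\{D'\}$ by \eqref{eqn:lambda}. In particular every contracted curve has class zero, since it covers $\bP^1$.

Define $\sigma:Z_1(X)\to\bar\Omega$ by sending an irreducible curve to the class of its normalization. We have shown that $\{D\}=\sigma(g_*[D])$ for every $g:D\to X$, and hence that $\lambda_Y=\sigma\circ h_*$ on divisors. Rational equivalence is generated by push-forwards of principal divisors on smooth surfaces, so $\sigma$ respects it. Algebraic equivalence is generated by push-forwards of divisors $p^*z$, where $p$ maps a smooth surface onto a smooth projective curve and $\deg z=0$. By a linear equivalence, we can move $z$ to the regular values of $p$. When $\sim$ is algebraic equivalence, the smooth fibres of $p$ all have the same class. Thus $\sigma$ respects $\sim$ in both cases.

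It follows that $x$ maps to $\sigma(\cyc(x))=0$ in $\bar\Omega$, so $x\equiv\ell(z)$ modulo $\im\epsilon$ for some $z$. Since $\mu\circ\epsilon=0$ and $\mu\circ\ell$ is the identity, $z=\mu(x)=0$.
\end{proof}

\subsection{Pencils with the same class}

\begin{Definition}[Smoothing pencil]
A \emph{smoothing pencil} for $f:C\to X$ is a family of stable maps $g:S\to X$ over an open subset of $\bA^1$ containing $0$ and $1$, together with a coherent sheaf $\cL$ flat over the base, such that:
\begin{enumerate}[\normalfont(i)]
\item $S_0=C\cup D$ and $g|_C=f$, where $D$ is smooth, connected, not contracted, and disjoint from the ghosts; all other fibres are smooth;
\item $\cL_0=F\oplus\cO_D$ for a line bundle $F$ on $C$, and $\cL$ is invertible outside $S_0$ and trivial on a neighbourhood of the ghost sub-curve.
\end{enumerate}
Its \emph{class} is $[S_1,g,\cO,\cL_1]-[D,g,\cO,\cO]\in\Omega$.
\end{Definition}

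The class $x$ of a smoothing pencil satisfies $\cyc(x)=f_*[C]$ and $\mu(x)=0$. Write $\hat C$ for the normalization of the effective sub-curve, and keep the letter $f$ for its map to $X$.

\begin{Lemma}\label{lem:pencil}
Let $f$ be non-constant and eventually smoothable. There is $x^0\in\Omega$ such that $x^0+\epsilon(f_*z)$ is the class of a smoothing pencil for every divisor $z$ on $\hat C$.
\end{Lemma}
\begin{proof}
On a curve of genus $\gamma$, any divisor is linearly equivalent to a multiple of a chosen point plus a general member of a linear system of degree $2\gamma+1$. So there is a number $b$ such that every divisor class on $\hat C$ has a representative supported on at most $b$ points, all outside any prescribed finite set.

Take $Y\to\bar Y$ from Lemma~\ref{lem:surface}. Let $\Lambda\subset\bar Y$ consist of the singular points of $\bar Y$ and the images of the nodes and ghosts of $C$. Let $A$ be a multiple, by at least $b$, of a very ample divisor on $\bar Y$, chosen so that $A-\bar C$ is very ample. A general $D\in|A-\bar C|$ is smooth and connected, avoids $\Lambda$, and is transverse to $C$. It is not contracted in $X$, since it is ample and $\bar Y\to X$ is non-constant. The smooth members $\Gamma\in|A|$ avoiding $\Lambda$ can be joined by pencils. Hence $x^0=[\Gamma]-[D]$, with trivial decorations, does not depend on $\Gamma$.

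Replace $z$ by an equivalent divisor supported on at most $b$ points outside $\Lambda\cup D$. The ideal of these points, twisted by $A$, is globally generated. So a general $\Gamma\in|A|$ through them is smooth and avoids $\Lambda\cup(\bar C\cap D)$. Let $S\subset Y\times T$ be the total space of the pencil with $S_0=C\cup D$ and $S_1=\Gamma$, shrunk so that the other fibres are smooth. It is smooth along $C\cap D$, and $z\times T$ is a Cartier divisor on it. Make the base change of Lemma~\ref{lem:split} and put $\cL=I_D\otimes\cO(z\times T)$. This is a smoothing pencil of class $x^0+\epsilon(f_*z)$.
\end{proof}

\begin{Proposition}\label{prop:match}
The maps $f_1,\ldots,f_m$ have smoothing pencils with the same class.
\end{Proposition}
\begin{proof}
Choose $x_i$ in the coset which Lemma~\ref{lem:pencil} provides for $f_i$. By Proposition~\ref{prop:group}, $x_i-x_1=\epsilon(\delta_i)$ for a zero-cycle $\delta_i$. It suffices to arrange that $\delta_i\sim f_{i*}z_i$ for a divisor $z_i$ on $\hat C_i$, since we can then replace $x_i$ by $x_i-\epsilon(f_{i*}z_i)=x_1$. For algebraic equivalence, any $z_i$ of the right degree works.

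Let $\sim$ be rational equivalence. For open $T\subset\bA^1$, every class in $K_0(X\times T)$ is pulled back from $X$. Hence $[D,g,M,L]\mapsto[Rg_*L]$ defines a homomorphism $\kappa:\Omega\to K_0(X)$, and $\kappa(\epsilon(x))=[\cO_x]$. For the same reason, $\kappa$ sends the class of a smoothing pencil to $[Rf_*F]$. This differs from $[f_*\cO_{\hat C}]$ by a combination of points of $f(C)=f(\hat C)$. We may therefore choose each $x_i$ in its coset so that
\[
\kappa(x_i)=[f_{i*}\theta_i],\qquad\theta_i^{\otimes2}\cong\omega_{\hat C_i}.
\]
By Grothendieck--Riemann--Roch, $\mathrm{ch}(\kappa(x_i))\,\mathrm{td}(X)=f_{i*}[C_i]$ in $\CH_*(X)_{\mathbb Q}$. The right side does not depend on $i$, so $\delta_i$ is torsion in $\CH_0(X)$.

Fix $i$, and let $B\subset\Alb X$ be the image of $\Pic^0(\hat C_i)$. The morphism $q:X\to A:=\Alb X/B$ contracts every component of $\hat C_i$. It also contracts every component of $\hat C_1$, because the two cycles have the same degree against the pullback of an ample bundle. A theta characteristic has Euler characteristic zero on each component, so $Rq_*\kappa(x_i)=Rq_*\kappa(x_1)=0$. Thus $q_*\delta_i$ has trivial class in $K_0(A)$. Applying the Fourier--Mukai transform and taking the determinant, we find that its sum in the group $A$ is zero.

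The Albanese image of $\delta_i$ is therefore a torsion point of $B$. It lifts to a torsion point $z_i\in\Pic^0(\hat C_i)$. By Roitman's theorem \cite{Roitman}, the Albanese map is injective on the torsion subgroup of $\CH_0(X)$. Hence $\delta_i\sim f_{i*}z_i$.
\end{proof}

\subsection{A family of threefolds}

\begin{Proposition}\label{prop:threefold}
There are a base $T$ with distinct points $t_1,\ldots,t_m$, a projective variety $P_0$ over $X$, a smooth projective family $\cW\to T$ of connected threefolds, a $T$-morphism $\phi:\cW\to P_0\times T$, and a $T$-flat coherent sheaf $\cF$ on $\cW$ with pure one-dimensional fibres, such that the following hold.
\begin{enumerate}[\normalfont(W1)]
\item The fibres of $\phi$ over the $t_i$ are identified with one morphism $\phi:W\to P_0$. The $C_i$ are disjoint curves in $W$, and the composite $\psi:W\to X$ restricts to $f_i$ on $C_i$.
\item $\cF_{t_i}=F_i\oplus K$, where $F_i$ is a line bundle on $C_i$ and $K$ does not depend on $i$.
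\item There is a non-empty finite set $Q\subset\phi(W)$ such that $\phi$ is finite over the complement of $Q\times\{t_1,\ldots,t_m\}$. The set $\phi^{-1}(Q)\subset W$ avoids the support of $K$ and meets each $C_i$ exactly in its ghost sub-curve.
\item The map $\phi^*\phi_*\cF\to\cF$ is surjective. For $q\in Q$, the stalk of $\phi_*\cF$ at $(q,t_i)$ is nonzero for at most one $i$, and is then a cyclic module.
\item Each $\cW_t\to X$ is quasi-finite outside a closed subset of dimension at most $1$. The differential $d\psi$ is injective at a general point of each effective component of each $C_i$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: one family of curves.} Take the pencils of Proposition~\ref{prop:match}, and let $\xi_i\in\Omega^{\mathrm{free}}$ be the expressions defining their classes. For each $i$ there is a finite list $I_i$ of decorated families $S^\alpha\to T_\alpha$, with split points $a_\alpha,b_\alpha$, such that
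\[
\xi_i-\xi_1=\sum_{\alpha\in I_i}\big([S^\alpha_{b_\alpha}]-[S^\alpha_{a_\alpha}]\big).
\]
Add the $i$-th pencil to $I_i$, with $\cM=\cO$, $a_\alpha=1$ and $b_\alpha=0$, and let $[S^\alpha_0]$ stand for $[D,g,\cO,\cO]$ in this case. The sum over the enlarged list is $-\xi_1$ for every $i$.

Choose a base $T$ with distinct points $t_j$, and non-constant maps $T\to T_\alpha$ which, for $\alpha\in I_i$, send $t_i$ to $b_\alpha$ and every other $t_j$ to $a_\alpha$. In the rational case use polynomial interpolation. In the algebraic case use a general smooth curve through suitable points of $\bA^1\times\prod T_\alpha$. Let $(S,g,\cM,\cL)$ be the disjoint union of the pulled-back families. Shrink $T$ so that the $i$-th pencil has no singular fibre except over $t_i$, and so that some regular function $\tau$ has divisor $\sum t_i$. Then
\[
S_{t_i}=C_i\cup Z_i,\qquad\cL_{t_i}=F_i\oplus\nu_{i*}L_i,
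\]
where $\nu_i$ is the normalization of the nodal curve $Z_i$. The decorated normalization of $Z_i$ equals $\sum_\alpha[S^\alpha_{a_\alpha}]-\xi_1$ in $\Omega^{\mathrm{free}}$. So all these normalizations can be identified with one decorated curve $(\tilde Z,g,M,L)$. The $Z_i$ themselves may be glued differently.

\emph{Step 2: an embedding.} Let $G\subset S$ be the union of the ghost sub-curves of the $C_i$. Contract it by taking the Stein factorization over $X\times T$ on the pencils, leaving the other families unchanged. This gives $S\to\bar S$. For a sufficiently ample $A$ on $X$, the bundle $\cM\otimes g^*A$ descends to an ample bundle on $\bar S$. A high power $\cM_0$ gives a locally closed embedding $\bar S\to\bP^N$. We regard $\bP^N$ as the hyperplane $y=0$ in $\bP^{N+1}$.

Near $G$, the surface $S$ has only singularities of type $A$. By negative definiteness, some Cartier divisor $\Theta$ supported on $G$ has positive degree on each irreducible component of $G$. For $a\gg0$, a power $\cM_1$ of $\cM_0^a(\Theta)$ gives a locally closed embedding $S\to\bP^{N'}$. Put
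\[
P_0=X\times\bP^{N+1},\qquad P=P_0\times\bP^{N'}.
\]
Then $S\subset P\times T$ and $\bar S\subset P_0\times T$ are closed subschemes. The curves $S_{t_j}$ have disjoint images in $P_0$, and their union is a nodal curve $\Xi\subset P$.

\emph{Step 3: making the remainder constant.} The bundles $\nu_j^*\cM_0$ and $\nu_j^*\cM_1$ on $\tilde Z$ do not depend on $j$, and we fix identifications. Taking the power in Step 2 large enough, we may assume that the first is very ample. Let $v$ be a general section of it. Choose functions $\lambda_i$ on $T$ with $\lambda_i\equiv\delta_{ij}$ modulo $\mathfrak m_{t_j}^2$. For $1\le l<m$, define $\chi_l:\tilde Z\times T\to P$ as follows. Its component in $X$ is $g$, its coordinate $y$ is $\tau v$, and each other homogeneous coordinate $x$ is
\[
\sum_i\lambda_i\,\nu_{i+l}^*x\qquad(\text{indices modulo }m).
\]
After shrinking $T$, this is a morphism whose fibres over $T$ are finite over $P_0$. Over $t_i$ it is $\nu_{i+l}$. On $P\times T$, let $\cF$ be the direct sum of $\cL$ and the push-forwards of $L$ under the maps $(\chi_l,\mathrm{pr}_T)$. It is flat with pure one-dimensional fibres, and (W2) holds with $K=\bigoplus_j\nu_{j*}L$.

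Let $\Sigma\subset P\times T$ be the scheme-theoretic union of $S$ and the images of these maps. Let $J\subset\cO_P$ be the ideal of functions $h$ which vanish on $\Xi$ and satisfy $\partial_yh=0$ at every node of every $Z_j$. We claim that $J$ is contained in the ideal of each fibre $\Sigma_{t_i}$.

Over $t_i$ the pieces of $\Sigma$ are disjoint. Each is embedded with reduced fibre, except at the nodes $p$ of $Z_j$ for $j\ne i$. At such a node, two smooth sheets of $\tilde Z\times T$ meet. Their velocities in $P$ at $t_i$ are multiples of $\partial_y$, distinct because $v$ is general, and $\partial_y\notin T_p\Xi$. The tangent planes of the sheets therefore meet only in zero. So $\cO_\Sigma$ consists of the pairs of functions on the sheets which agree at $(p,t_i)$. A function $h\in J$ pulls back to $\tau h'$, where $h'$ vanishes at both preimages of $(p,t_i)$. Thus $h\in\tau\cO_\Sigma$, as claimed.

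\emph{Step 4: complete intersections.} Fix a very ample $\cO_P(1)$, and put $d=\dim P-3$. For $e\gg0$, let $W$ be cut out by $d$ general sections of $J(e)$. It is smooth outside $\Xi$ by Bertini's theorem. Along the smooth locus of $\Xi$, the differentials of the equations are $d$ general sections of a globally generated bundle of rank $d+2$, so they are independent. At each node of $\Xi$ they are general in a space of dimension at least $d$. Hence $W$ is a smooth threefold, and it is connected as a complete intersection of ample divisors. At a fixed general point of an effective component of $C_i$, its tangent space is a general $3$-space containing the tangent line of $C_i$. Since $\dim X\ge3$, the map $d\psi$ is injective there.

We can also assume that $W\setminus\Xi\to X$ is quasi-finite. Indeed, suppose $J(e_0)$ is globally generated. Vanishing on a positive-dimensional variety not contained in $\Xi$ imposes more than $e-e_0$ conditions on $H^0(J(e))$. The fibres of $P\to X$ have dimension at most $d$. Imposing the equations one at a time, we see that the tuples with infinitely many common zeros outside $\Xi$ in a given fibre have codimension greater than $e-e_0$. This exceeds $\dim X$ for large $e$.

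Pick another point $t'\in T$. By Step 3 and Serre vanishing, for $e\gg0$ there are $d$ sections of $I_\Sigma(e)$ which restrict to the equations of $W$ over every $t_i$, and to general sections of the twisted ideal of $\Sigma_{t'}$ over $t'$. Let $\cW$ be their zero scheme. By the preceding argument, $\cW_{t'}\to X$ is quasi-finite outside $\Sigma_{t'}$, and so $\cW_{t'}\to P_0$ is finite. Using properness and semicontinuity of fibre dimension, shrink $T$ around the $t_i$ so that $\cW\to T$ is smooth, (W5) holds, and $\cW_t\to P_0$ is finite for $t\notin\{t_1,\ldots,t_m\}$.

Let $Q$ consist of the images in $P_0$ of the ghost components, together with one point of $\phi(W)\setminus\phi(\Xi)$. The curves contracted by $W\to P_0$ lie in $\Xi$, so they are components of $G$. This gives (W1) and (W3). Near the image of a ghost component in $P_0\times T$, we have $\cF\cong\cO_S$ and $\phi_*\cF\cong\cO_{\bar S}$. Elsewhere $\phi$ is finite on the support of $\cF$. This gives (W4).
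\end{proof}

\subsection{Smooth curves from sheaves}

Fix a very ample $\cO_{P_0}(1)$, and let $H$ be its pullback to $\cW$ or $W$. From now on, twists are by these bundles. The next proposition exchanges $K$ for a vector bundle.

\begin{Proposition}\label{prop:bundle}
After shrinking $T$, there are a $T$-flat coherent sheaf $\cE$ on $\cW$, a vector bundle $E$ of rank $\rho+1\ge2$ on $W$, and surjections $E\to F_i'$ onto line bundles on the $C_i$, such that:
\begin{enumerate}[\normalfont(i)]
\item $\cE$ is locally free over $T\setminus\{t_1,\ldots,t_m\}$, and $\cE_{t_i}=\ker(E\to F_i')$;
\item $\det E$ is a power of $H$;
\item for some $b$ there is a map $(H^b)^{\oplus\rho}\to\cE$ which induces the same map $(H^b)^{\oplus\rho}\to E$ over every $t_i$, and the latter has rank $\rho$ at each point of $\phi^{-1}(Q)$.
\end{enumerate}
\end{Proposition}

We prove this in \S\ref{subsec:key}. To deduce the theorem, we need a Bertini statement.

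\begin{Lemma}\label{lem:bertini}
Let $U$ be a smooth threefold, and let $\psi:U\to X$ be quasi-finite outside a closed subset of dimension at most $1$. Let $C\subset U$ be a closed reduced curve, possibly empty, with $d\psi$ injective at a general point of each component. Let $E$ be a vector bundle of rank $\rho+1\ge 2$ on $U$, and let $E'$ be the kernel of a surjection from $E$ onto a line bundle on $C$. Suppose that a finite-dimensional space $V\subset H^0(E')$ surjects onto $E'\otimes\cO_\zeta$ for every subscheme $\zeta$ of length at most $4$. For general $s\in V^\rho$, the degeneracy scheme $R$ of $s:\cO^\rho\to E$ has the following properties.
\begin{enumerate}[\normalfont(i)]
\item It is a smooth curve, possibly empty, and $\psi|_R$ is injective and unramified.
\item It meets $C$ in finitely many smooth points of $C$, at which $d\psi$ sends the tangent lines of $R$ and $C$ to distinct lines.
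\item It avoids a prescribed finite subset of $C$ and a prescribed constructible subset of $U\setminus C$ of dimension at most $1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
At $x\notin C$, the first jet of $s$ is arbitrary. So $x\in R$ is a condition of codimension $2$ on $s$. That $R$ is singular at $x$, or has a given tangent direction there, is a condition of codimension at least $4$. At $x\in C$, the value $s(x)$ is an arbitrary map to a hyperplane in the fibre of $E$. So $x\in R$ is an irreducible condition of codimension $1$. The conditions at two distinct points are independent. This proves (iii), and smoothness outside $C$.

The pairs $x\ne y$ with $\psi(x)=\psi(y)$ form a set of dimension at most $3$. The dimension is at most $2$ if one point lies on $C$, and at most $1$ if both do. The corresponding conditions on $s$ have codimension $4$, $3$ and $2$, so $\psi|_R$ is injective. Where $\psi$ is quasi-finite, the locus on which $d\psi$ has rank $j$ has dimension at most $j$, as the characteristic is zero. Hence the tangent directions killed by $d\psi$ form a set of dimension at most $3$, and $\psi|_R$ is unramified outside $C$.

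For each component $C'$ of $C$, the pairs $(s,x)$ with $x\in R\cap C'$ form an irreducible variety of dimension $\dim V^\rho$. The remaining assertions are open conditions on $(s,x)$, so it suffices to exhibit one pair satisfying them. At a general $x\in C'$, choose coordinates with $C=\{z_2=z_3=0\}$ and a frame $e_1,\ldots,e_{\rho+1}$ in which $E'=\cO^\rho\oplus I_C$. Take $s\equiv(e_1,\ldots,e_{\rho-1},z_1e_\rho+z_2e_{\rho+1})$ modulo $\mathfrak m_x^2E'$. Then $R$ is smooth at $x$ with tangent vector $\partial_{z_3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a point $t_*\in T$ different from the $t_i$. Put $C=\bigsqcup C_i$, $E'=\bigcap_i\cE_{t_i}\subset E$ and $U=W\setminus\phi^{-1}(Q)$. Let $\cK_i\subset\phi_*E$ be the image of $\phi_*\cE\to\phi_*\cE_{t_i}$, and put $\cK=\bigcap_i\cK_i$. By (W3), $\cK=\phi_*E'$ outside $Q$, and
\[
\phi_*\cE\to\phi_*\cE_{t_*}\oplus\bigoplus_i\cK_i
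\]
is surjective. Take $c\gg0$, and put $V=H^0(\cK(c))$ and $V_*=H^0(\cE_{t_*}(c))$. By Serre vanishing, any $s\in V^\rho$ and $s_*\in V_*^\rho$ come from a map $\tilde s:\cO^\rho\to\cE(c)$ which restricts to $s$ over every $t_i$ and to $s_*$ over $t_*$.

For large $c$, the sheaves $\cK(c-3)$ and $\phi_*\cE_{t_*}(c-3)$ are globally generated. The bundle $\cO_{P_0}(3)$ separates subschemes of length at most $4$. Since $\phi$ is finite over the relevant points, Lemma~\ref{lem:bertini} applies to $V$ on $U$, and to $V_*$ on $\cW_{t_*}$ with the empty curve. Choose $s$ and $s_*$ general, and let $R\subset W$ be the degeneracy scheme of $s:\cO^\rho\to E(c)$.

\emph{The curve $R$.} Avoiding the projective set $\phi^{-1}(Q)$ is an open condition on $s$. It is non-empty: multiply the map in Proposition~\ref{prop:bundle}(iii) by a section of $\cO_{P_0}(b+c)$ with no zero on $Q$. So $R\subset U$. By Lemma~\ref{lem:bertini}, $R$ is smooth and embeds in $X$, and each $C_i\cup R$ is nodal. Moreover, $R$ meets every $C_i$. Indeed, $s|_{C_i}$ maps to a sub-bundle of rank $\rho$, whose determinant has positive degree on the effective components for $c\gg0$.

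To see that $R$ is connected, put $\Lambda=\det(E(c))$. This is a positive power of $H$, so it is nef and big, and $H^2(\Lambda^{-1})=0$ by Kawamata--Viehweg vanishing. The group $H^1(E(c)\otimes\Lambda^{-1})$ is dual to $H^2(\omega_W\otimes E^\vee(c'))$, where $c'\to\infty$ with $c$. This vanishes for large $c$, because the fibres of $\phi$ have dimension at most $1$. By \eqref{eqn:HB}, $H^1(I_R)=0$, so $R$ is connected.

\emph{The family.} Let $\cC$ be the cokernel of $\tilde s$. By \eqref{eqn:HB},
\[
\cC_{t_i}=\ker\big(I_R\otimes\Lambda\to F_i'(c)\big)=J_i\otimes\Lambda,
\]
where $J_i\subset I_R$ is an ideal and $I_R/J_i$ is a line bundle on $C_i$. The scheme defined by $J_i$ is generically reduced and has no embedded points, so it is the nodal curve $C_i\cup R$. The degeneracy scheme of $s_*$ is a smooth curve which embeds in $X$. After shrinking $T$, the same holds over every point other than the $t_i$.

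Thus $\tilde s$ is injective on every fibre, with torsion-free cokernel of rank one. So $\cC$ is flat over $T$ and torsion-free. Since $\cW$ is smooth, $\cC^{\vee\vee}$ is invertible, and $\cC=\cJ\otimes\cC^{\vee\vee}$ for an ideal $\cJ$. The sheaf $\cC$ is locally free wherever its restriction to the fibre is. Hence $\cJ_t\to\cO_{\cW_t}$ is an isomorphism outside codimension two, and therefore injective. It follows that $\cJ$ defines a flat family $\Gamma\to T$. An ideal of codimension at least two is determined by its isomorphism class up to twist. So $\Gamma_{t_i}=C_i\cup R$, and the other fibres are the degeneracy schemes above. After shrinking, they are connected by semicontinuity. The map $\Gamma\to X$ is the family required in (b).

Finally, suppose that the $f_i$ are embeddings and no two images share a component. Then $\psi^{-1}(f_i(C_i))\setminus C_i$ has dimension at most $1$ and meets $C$ in a finite set. By Lemma~\ref{lem:bertini}(iii), $R$ avoids it. Together with parts (i) and (ii) of that lemma, this shows that $f_i\cup R$ is an embedding.
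\end{proof}

\subsection{Construction of the vector bundle}\label{subsec:key}

\begin{proof}[Proof of Proposition~\ref{prop:bundle}]
\emph{Step 1: generators.} By (W2) and (W3), restriction to the fibres over the $t_i$ gives a surjection $\phi_*\cF\to\bigoplus_i\phi_*K$. For $a\gg0$, choose generators of $\phi_*K(a)$, and lift each to a section of $\phi_*\cF(a)$ having that same image for every $i$. Add generators of the twisted kernel. This gives a surjection
\[
p:\cO_{P_0\times T}^{r}\to\phi_*\cF(a).
\]
By (W4) it induces a surjection $\cO_\cW^r\to\cF(a)$. Over $t_i$, the component $\cO_W^r\to K(a)$ does not depend on $i$. Let $\cB$ and $B$ be the kernels of these last two maps, and put $F_i'=F_i(a)$. Then $\cB$ is flat over $T$, the map $B\to F_i'$ is surjective, and $\cB_{t_i}$ is its kernel. The sheaves $\cF$ and $K$ are Cohen--Macaulay of codimension $2$, so $\cB$ and $B$ have local projective dimension at most $1$.

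\emph{Step 2: reduction to rank one.} Let $N_i\subset\cO_{P_0}^r$ be the image of $\ker p$ over $t_i$, and put $N=\bigcap_iN_i$. The kernel of a surjection from a free module of rank $r$ onto a cyclic module over a local ring contains $r-1$ elements of a basis. By (W4), the stalk of $N$ at each $q\in Q$ therefore contains $r-1$ vectors which are independent at $q$. For $a'\gg0$, choose $r-1$ general sections of $N(a')$. They are independent at every point of $Q$. By Serre vanishing, each is the common restriction over the $t_i$ of a section of $(\ker p)(a')$.

We obtain maps $(H^{-a'})^{\oplus(r-1)}\to\cB$ and $(H^{-a'})^{\oplus(r-1)}\to B$. Let $\cI$ and $I$ be their cokernels. The second map is injective, since it has full rank along the non-empty set $\phi^{-1}(Q)$. After shrinking $T$, the first is injective on every fibre. Hence $\cI$ is flat over $T$, and
\[
\cI_{t_i}=\ker(I\twoheadrightarrow F_i').
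\]
Both $\cI$ and $I$ have rank one and local projective dimension at most $1$. Near $\phi^{-1}(Q)$ we have $B=\cO_W^r$, so $I$ is invertible there. Since $K$ is supported in codimension $2$, $\det I$ is a power of $H$.

\emph{Step 3: extension classes.} For a coherent sheaf $\mathcal A$ on $\cW$ or $W$, put
\[
\cX(\mathcal A)=R^1\phi_*R\mathcal Hom(\mathcal A,\cO).
\]
By Serre vanishing, $\Ext^1(\mathcal A,H^b)=H^0(\cX(\mathcal A)(b))$ for $b\gg0$. Over the locus where $\phi$ is finite, $\cX(\mathcal A)=\phi_*\sExt^1(\mathcal A,\cO)$. Restriction of extensions gives maps
\[
\cX(\cI)\longrightarrow\cX(\cI_{t_i})\longleftarrow\cX(I).
\]
The left map is surjective outside $Q$, because $\sExt^2(\cI,\cO)=0$. Since $I$ is invertible near $\phi^{-1}(Q)$, the sheaf $\cX(I)$ is the direct sum of a sheaf supported on $Q$ and the sheaf $\cX'=\phi_*\sExt^1(I,\cO)$, whose support avoids $Q$. Consequently the image of $\cX'$ in $\cX(\cI_{t_i})$ lies in the image of $\cX(\cI)$.

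Take $b\gg0$, and choose sections generating $\cX'(b)$. Regard them as classes in $\Ext^1(I,H^b)$. By Serre vanishing, for each such class $\eta$ there is $\tilde\eta\in\Ext^1(\cI,H^b)$ such that $\eta$ and $\tilde\eta$ restrict to the same extension of $\cI_{t_i}$ for every $i$. Add further pairs $(\eta,\tilde\eta)=(0,\tau\eta')$, where $\eta'$ runs over a non-empty finite set of generators of $\cX(\cI)(b)$ and $\tau$ has divisor $\sum t_i$. If there are $\rho$ pairs in all, they define extensions
\[
0\to(H^b)^{\oplus\rho}\to E\to I\to0,\qquad
0\to(H^b)^{\oplus\rho}\to\cE\to\cI\to0.
\]
The sheaf $\cE$ is flat over $T$. Over $t_i$, the second extension is the pullback of the first along $\cI_{t_i}\subset I$. So $\cE_{t_i}=\ker(E\to F_i')$, compatibly with the subsheaves $(H^b)^{\oplus\rho}$.

The classes $\eta$ generate $\sExt^1(I,H^b)$, so $\sExt^1(E,\cO)=0$. As $E$ has local projective dimension at most $1$, it is locally free. In the same way, $\cE$ is locally free where $\tau\ne0$. This proves (i). Assertions (ii) and (iii) follow from the properties of $I$ found in Step 2.
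\end{proof}

\end{document}
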